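\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\jb}[1]{\langle #1\rangle}
\title{A short proof of local and global well-posedness for the
2D Zakharov-Kuznetsov-Burgers equation in low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hirayama proved that the 2D Zakharov-Kuznetsov-Burgers equation is locally
well-posed in $H^s(\R^2)$ and globally well-posed in $H^{s,0}(\R^2)$ for
$s>-1/2$. We give a short, self-contained proof of both results. Among three
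interacting waves, one can always be chosen whose dissipation absorbs the
derivative in the nonlinearity while the other two are transversal. This
reduces the bilinear estimate to one application of the Cauchy-Schwarz
inequality and one elementary integral. No Strichartz estimate is used.
\end{abstract}

\section{Introduction}
This note concerns the initial value problem for the 2D
Zakharov-Kuznetsov-Burgers (ZKB) equation
\begin{equation}\label{ZKB}
\begin{cases}
\partial_tu+\partial_x(\partial_x^2+\partial_y^2)u-\partial_x^2u=\partial_x(u^2),
& t>0,\ (x,y)\in\R^2,\\
u(0)=u_0,
\end{cases}
\end{equation}
for a real-valued function $u$. The equation disperses in both directions but
dissipates only in $x$. Our purpose is to simplify its well-posedness theory
in Sobolev spaces of negative order.

We begin with the one-dimensional background. The KdV equation is locally
well-posed in $H^s(\R)$ for $s>-3/4$ (Kenig, Ponce, and Vega \cite{KPV96}), and
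the Burgers equation for $s>-1/2$ (Dix \cite{Di96}). For the KdV-Burgers
equation, Molinet and Ribaud \cite{MR02} reached $s>-1$ by inserting the
dissipation into the norms of Bourgain \cite{Bo93}. Molinet and Vento
\cite{MV11} obtained the endpoint $s=-1$.

In two dimensions, the Zakharov-Kuznetsov equation, which is \eqref{ZKB}
without $-\partial_x^2u$, was solved locally for $s>1/2$ by Gr\"unrock and Herr
\cite{GH14} and by Molinet and Pilod \cite{MP15}, and later for $s>-1/4$ by
Kinoshita \cite{Ki21}. For \eqref{ZKB} itself, Hirayama \cite{Hi19} reached
$s>-1/2$. His proof combines two linear Strichartz estimates, a bilinear one,
their interpolants and the resonance identity, in a case analysis over three
dyadic parameters for each wave. Fukuda and Hirayama \cite{FH23} used the
dissipation alone to treat general power nonlinearities for $s>1$. We know of
no other proof for the range $s>-1/2$.

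To state the results we pass to symmetric variables, as in
\cite{BKS03,GH14,Hi19}. Write
\[
D=\partial_x+\partial_y,\qquad A=\partial_x^3+\partial_y^3-D^2 .
\]
The substitution $v(t,x,y)=4u\bigl(16t,2(x+y),\frac{2}{\sqrt3}(x-y)\bigr)$
turns \eqref{ZKB} into
\begin{equation}\label{sym}
(\partial_t+A)v=D(v^2),\qquad v(0)=v_0 .
\end{equation}
It preserves $H^s(\R^2)$. It maps $H^{s,0}(\R^2)$, whose norm is
$\|\jb{\xi}^s\widehat f\|_{L^2}$, onto the space $\widetilde H^s(\R^2)$ with
norm $\|\jb{\xi+\eta}^s\widehat f\|_{L^2}$. Put
$\widetilde H^\infty=\bigcap_s\widetilde H^s$. The spaces $X^{s,\frac12,1}_T$
and $X^{s,b}([0,T])$ are given in Definition~\ref{spaces}.

\begin{thm}\label{LWP}
Let $s>-\frac12$ and $R>0$. There is $T>0$ such that, whenever
$\|v_0\|_{H^s}\le R$, problem \eqref{sym} has a unique solution
$v\in X^{s,\frac12,1}_T\hookrightarrow C([0,T];H^s(\R^2))$. The map
$v_0\mapsto v$ is Lipschitz from this ball into $X^{s,\frac12,1}_T$. Moreover,
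for some $b=b(s)<\frac12$, uniqueness holds in the larger class
$C([0,T];H^s(\R^2))\cap X^{s,b}([0,T])$.
\end{thm}

\begin{thm}\label{GWP}
Let $s>-\frac12$ and $v_0\in\widetilde H^s(\R^2)\subset H^{\min\{s,0\}}(\R^2)$.
The solution given by Theorem~\ref{LWP} extends to a global solution
\[
v\in C([0,\infty);\widetilde H^s(\R^2))\cap
C((0,\infty);\widetilde H^\infty(\R^2)).
\]
On each bounded time interval, $v$ is a locally Lipschitz function of
$v_0\in\widetilde H^s(\R^2)$.
\end{thm}

\begin{rem}
These are Theorems 1.1 and 1.2 of \cite{Hi19}, with a larger uniqueness class.
Our contribution is the proof, which uses no result from the papers cited.
\end{rem}

The main step is a pigeonhole argument (Lemma~\ref{choice}). In an interaction
of three waves, at least two are damped strongly enough to absorb $D$. Also, at
least two have the property that the other two waves are transversal. Hence
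some wave has both properties. Applying the Cauchy-Schwarz inequality with the
frequency of that wave fixed handles every interaction, for both scales of
Sobolev spaces at once. The estimate holds with a modulation exponent $b<1/2$
and a small gain of regularity. The first fact shortens the linear theory, and
the second gives the smoothing in Theorem~\ref{GWP}.

Several ingredients are borrowed. The norms are those of \cite{MR02}, and the
use of Cauchy-Schwarz goes back to \cite{KPV96}; see \cite{COS23} for a
systematic account of such multiplier bounds and of the smoothing they yield.
The change of variables with Jacobian $3|\xi_1^2-\xi_2^2|$ is the one behind the
bilinear Strichartz estimates of \cite{GH14,MP15,Hi19}. Schippa \cite{Sc19}
observed that such estimates also apply to three comparable frequencies; see
also \cite{HK20}. The idea of absorbing $D$ by the dissipation of an input as
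well as of the output is in \cite{Hi19}. The exponential weight in Section 2 is
a classical device for evolution equations. What we believe to be new is the
simultaneous choice in Lemma~\ref{choice}, which removes the case analysis.

\medskip\noindent{\bf Notation.}
We write $\widehat f$ for the Fourier transform in space, $\widetilde f=\F f$
for the one in space and time, and $\F_t$ for the one in time. We set
$\jb{z}=1+|z|$ and
\[
\zeta=(\xi,\eta),\qquad \ell=\xi+\eta,\qquad \sigma=\tau-\xi^3-\eta^3,\qquad
d=1+\ell^2+|\sigma| .
\]
Thus $\partial_t+A$ has symbol $\ell^2+i\sigma$, and $W(t)=e^{-tA}$, $t\ge0$, is
the multiplier $e^{-t\ell^2+it(\xi^3+\eta^3)}$. The weight $p$ denotes either
$\jb\zeta$ or $\jb\ell$, and $\HH^s$ is the space with norm
$\|p^s\widehat f\|_{L^2}$, that is, $H^s$ or $\widetilde H^s$. Statements hold
for both weights unless one is specified. We fix
\begin{equation}\label{par}
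0\le\rho<\frac12,\qquad \theta=\frac{1-2\rho}{18},\qquad b=\frac12-\theta .
\end{equation}
Implicit constants may depend on $\rho$ and on the Sobolev index, but not on $T$.

\medskip
Section 2 introduces the spaces and solves the linear problem. Section 3
contains the bilinear estimate, and Section 4 deduces the two theorems.

\section{Function spaces and linear estimate}
\begin{defn}\label{spaces}
(i) For $s,\beta\in\R$, let $X^{s,\beta}$ be the space with norm
$\|f\|_{X^{s,\beta}}=\|p^sd^\beta\widetilde f\|_{L^2}$. For a compact interval
$I$, let $X^{s,\beta}(I)$ consist of the restrictions of its elements to the
interior of $I$, normed by the infimum over all extensions. We shall work in
the Banach space
\[
Y^s(I)=C(I;\HH^s)\cap X^{s,b}(I),
\]
equipped with the sum of the two norms.

(ii) Let $p=\jb\zeta$. For $N,M,L\in2^\Z$, let $P_{N,M}$ and $Q_L$ be smooth
dyadic projections to $\{|\zeta|\sim N,\ |\ell|\sim M\}$ and
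$\{|\sigma|\sim L\}$. The space $X^{s,\frac12,1}$ of \cite{Hi19} consists of
the $f\in X^{s,\frac12}$ for which
\[
\|f\|_{X^{s,\frac12,1}}^2=\sum_{N,M}\Bigl(\sum_L\jb N^s\jb{M^2+L}^{\frac12}
\|P_{N,M}Q_Lf\|_{L^2}\Bigr)^2<\infty .
\]
Its restriction space on $[0,T]$ is denoted by $X^{s,\frac12,1}_T$.
\end{defn}

\begin{rem}\label{emb}
The space in (ii) is needed only to recover the formulation of \cite{Hi19}.
Schwartz functions are dense in it, as one sees by truncating the sums and
mollifying. The inclusion $l^1\subset l^2$ and Bernstein's inequality
$\|Q_Lf\|_{L^\infty_tL^2_{xy}}\lesssim L^{1/2}\|Q_Lf\|_{L^2}$ give
$X^{s,\frac12,1}_T\hookrightarrow Y^s([0,T])$.
\end{rem}

For $\lambda\ge1$, put $d_\lambda=\lambda+\ell^2+|\sigma|$ and
$\|f\|_{\beta,\lambda}=\|p^sd_\lambda^\beta\widetilde f\|_{L^2}$. If
$\psi\in C_c^\infty(\R)$ and $|\beta|\le1$, then
\begin{equation}\label{cut}
\|\psi(\lambda t)f\|_{\beta,\lambda}\le C_\psi\|f\|_{\beta,\lambda}.
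\end{equation}
Indeed, $\psi(\lambda t)=c\int\F_t\psi(\mu)e^{i\lambda\mu t}\,d\mu$.
Multiplication by $e^{i\lambda\mu t}$ shifts $\sigma$ by $\lambda\mu$, and this
changes $d_\lambda$ by a factor of at most $\jb\mu$.

\begin{prop}\label{lin}
Let $s\in\R$, $0<T\le1$, $v_0\in\HH^s$ and $F\in X^{s,-b}$. There is exactly one
$v\in C([0,T];\HH^s)$ such that $v(0)=v_0$ and $(\partial_t+A)v=F$ in the sense
of distributions on $(0,T)\times\R^2$. It satisfies
\begin{equation}\label{linY}
\|v\|_{Y^s([0,T])}\lesssim\|v_0\|_{\HH^s}+T^\theta\|F\|_{X^{s,-b}} .
\end{equation}
If $p=\jb\zeta$, then also
\begin{equation}\label{linB}
\|v\|_{X^{s,\frac12,1}_T}\lesssim\|v_0\|_{H^s}+\|F\|_{X^{s,-b}} .
\end{equation}
\end{prop}

\begin{proof}
Uniqueness is clear, since on bounded sets of frequencies the homogeneous
equation is a linear ODE with bounded generator. We construct $v$ as the sum of
a particular solution $g$ and a free solution $z$.

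\medskip\noindent\underline{The particular solution.}
Let $\lambda=1/T$, and choose $\psi_\pm\in C_c^\infty((-2,2))$ with
$\psi_\pm(t)=e^{\pm t}$ on $[-1,1]$. Set
\[
g=\psi_+(\lambda t)\,\F^{-1}\Bigl[
\frac{\F[\psi_-(\lambda t)F]}{\lambda+\ell^2+i\sigma}\Bigr].
\]
Since $(\partial_t+A)e^{\lambda t}=e^{\lambda t}(\lambda+\partial_t+A)$, we have
$(\partial_t+A)g=F$ for $|t|<T$. Two applications of \eqref{cut} give
\begin{equation}\label{g}
\|g\|_{X^{s,1-b}}\le\|g\|_{1-b,\lambda}\lesssim\|F\|_{-b,\lambda}
\le\|F\|_{X^{s,-b}} .
\end{equation}
Now $d^b\le\lambda^{-2\theta}d_\lambda^{1-b}$ and
$\int d_\lambda^{-2(1-b)}d\tau\lesssim\lambda^{-2\theta}$. By Cauchy-Schwarz in
$\tau$,
\[
\|g\|_{X^{s,b}}+\|p^s\widetilde g\|_{L^2_\zeta L^1_\tau}
\lesssim T^\theta\|F\|_{X^{s,-b}} .
\]
The second norm controls $\sup_t\|g(t)\|_{\HH^s}$, and dominated convergence
shows that $g\in C(\R;\HH^s)$.

\medskip\noindent\underline{The free solution.}
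Let $\phi=v_0-g(0)$, and choose $\psi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$.
Extend $W(t)\phi$ from $[0,T]$ to $\R$ by
\[
\widehat z(t,\zeta)=\kappa(t)e^{it(\xi^3+\eta^3)}\widehat\phi(\zeta),\qquad
\kappa(t)=\psi(t)e^{-|t|\ell^2}.
\]
With $a=1+\ell^2$, we have $\|\kappa\|_{L^1}\lesssim a^{-1}$, and $\kappa''$ is
a measure of total variation $O(a)$. Therefore
\begin{equation}\label{z}
|\widetilde z|=|\F_t\kappa(\sigma)||\widehat\phi|
\lesssim\min\{a^{-1},a\sigma^{-2}\}|\widehat\phi|
\lesssim a\,d^{-2}|\widehat\phi| .
\end{equation}
As $\int a^2d^{2b-4}d\tau\lesssim a^{2b-1}\le1$, we get
$\|z\|_{X^{s,b}}\lesssim\|\phi\|_{\HH^s}$. Also $W(t)$ is a strongly continuous
contraction semigroup on $\HH^s$. Thus $v=g+z$ solves the problem and satisfies
\eqref{linY}.

\medskip\noindent\underline{Proof of \eqref{linB}.}
Write $\gamma_L(f)=\jb N^s\jb{M^2+L}^{1/2}\|P_{N,M}Q_Lf\|_{L^2}$. By \eqref{z},
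with $r=L/\jb{M^2}$,
\[
\gamma_L(z)\lesssim r^{\frac12}(1+r)^{-\frac32}\|P_{N,M}\phi\|_{H^s}.
\]
For $g$ we have
\[
\gamma_L(g)\lesssim\min\{L^{\frac12},L^{-\theta}\}\|P_{N,M}g\|_{X^{s,1-b}} .
\]
For $L\ge1$ this follows from $1-b=\frac12+\theta$. For $L<1$ it follows from
$\sup_\tau|\widetilde g(\tau,\zeta)|\lesssim\|\widehat g(\cdot,\zeta)\|_{L^2_t}$,
which holds because $g$ vanishes for $|t|\ge2$. Sum both bounds over $L$, take
the $l^2$ norm in $N,M$, and use \eqref{g}.
\end{proof}

\section{Bilinear estimate}
We define $D(u_1u_2)$ on the Fourier side, by the usual constant times
$i\ell\,(\widetilde u_1*\widetilde u_2)$. The proof below shows that this
convolution converges absolutely almost everywhere. The definition therefore
does not depend on the space in which $u_1,u_2$ are considered, and it gives the
ordinary product when $u_1,u_2\in L^2$.

\begin{prop}\label{bil}
Let $\rho,\theta,b$ be as in \eqref{par}, and let $s\ge-\rho$. Then
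\[
\|D(u_1u_2)\|_{X^{s+\theta,-b}}\lesssim\|u_1\|_{X^{s,b}}\|u_2\|_{X^{s,b}} .
\]
\end{prop}

The only geometric input is the following lemma. A subscript $j$ on
$\ell,\sigma,d,p$ means evaluation at $(\tau_j,\zeta_j)$.

\begin{lemm}\label{choice}
Let $\zeta_1+\zeta_2+\zeta_3=0$ and $S=\max_n\max\{|\xi_n|,|\eta_n|\}$. There is
an ordering $(i,j,k)$ of $(1,2,3)$ such that
\[
|\ell_k|\ge\frac12\max_n|\ell_n|\qquad\text{and}\qquad
\max\{|\xi_i^2-\xi_j^2|,\,|\eta_i^2-\eta_j^2|\}\ge\frac38S^2 .
\]
\end{lemm}

\begin{proof}
If three real numbers have sum zero, the largest of their moduli is the sum of
the other two. So the middle modulus is at least half the largest, and the
smallest is at most half the largest. Applied to the $\ell_n$, this shows that
the first inequality holds for at least two values of $k$.

Suppose, by symmetry, that $S=\max_n|\xi_n|$. Then the largest and the smallest
of $\xi_1^2,\xi_2^2,\xi_3^2$ differ by at least $\frac34S^2$, and the remaining
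one differs from one of these by at least $\frac38S^2$. Hence the second
inequality holds for at least two pairs $\{i,j\}$, that is, for at least two
values of $k$. Since there are only three indices, some $k$ satisfies both.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bil}]
Let $\Gamma$ be the set $\sum_{j=1}^3(\tau_j,\zeta_j)=0$, with the measure
$d\tau_1d\zeta_1d\tau_2d\zeta_2$. The weights $p$ and $d$ are even in
$(\tau,\zeta)$. By duality it suffices to prove, for $f_j\ge0$, that
\begin{equation}\label{tri}
\int_\Gamma m\prod_{j=1}^3\frac{f_j(\tau_j,\zeta_j)}{d_j^{\,b}}
\lesssim\prod_{j=1}^3\|f_j\|_{L^2},\qquad
m=|\ell_3|\,p_3^\theta\Bigl(\frac{p_3}{p_1p_2}\Bigr)^s .
\end{equation}

\medskip\noindent\underline{Step 1: a symmetric bound for $m$.}
Put $N_+=\max_j\jb{\zeta_j}$, $N_-=\min_j\jb{\zeta_j}$ and
$M_+=\max_j\jb{\ell_j}\le2N_+$. We claim that
\begin{equation}\label{m}
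m\lesssim M_+N_+^{2\rho+\theta}N_-^{-\rho}.
\end{equation}
Since $p_3\le p_1p_2$ and $s\ge-\rho$, we have
$m\le|\ell_3|\,p_3^{\theta-\rho}(p_1p_2)^\rho$. For $p=\jb\zeta$ this gives
\eqref{m} directly. For $p=\jb\ell$ it gives
$m\le M_+^{1+\rho+\theta}\lesssim M_+N_+^{\rho+\theta}$, which again implies
\eqref{m}.

\medskip\noindent\underline{Step 2: Cauchy-Schwarz.}
Replace $m$ by the right side of \eqref{m}. The resulting inequality is
invariant under permutations of the indices and under $\xi\leftrightarrow\eta$.
By Lemma~\ref{choice}, it is enough to integrate over the set
$\Omega\subset\Gamma$ where
\[
|\ell_3|\ge\frac12\max_n|\ell_n|,\qquad |\xi_1^2-\xi_2^2|\ge\frac38S^2 .
\]
The first condition gives $d_3^{\,b}\gtrsim M_+^{1-2\theta}$, and so
$M_+d_3^{-b}\lesssim N_+^{2\theta}$. Since
$|\xi_1^2-\xi_2^2|=|\xi_3||\xi_1-\xi_2|\le2S|\xi_3|$, the second gives
$|\xi_3|\gtrsim S$. Thus, on $\Omega$,
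\[
N_+\sim K:=\jb{\zeta_3},\qquad
N_-\gtrsim\min\{\jb{\eta_1},\jb{\eta_2}\}.
\]
Apply Cauchy-Schwarz first in $(\tau_1,\zeta_1)$ and then in
$(\tau_3,\zeta_3)$. This reduces \eqref{tri} to a bound, uniform in
$(\tau_3,\zeta_3)$, for
\[
J=K^{4\rho+6\theta}\int\mathbf 1_\Omega\,
\frac{\jb{\eta_1}^{-2\rho}+\jb{\eta_2}^{-2\rho}}
{\jb{\sigma_1}^{2b}\jb{\sigma_2}^{2b}}\,d\tau_1\,d\xi_1\,d\eta_1,
\]
where $(\tau_2,\zeta_2)=-(\tau_1,\zeta_1)-(\tau_3,\zeta_3)$.

\medskip\noindent\underline{Step 3: the integral.}
The set $\Omega$ places no restriction on $\tau_1$, and
\[
\sigma_1+\sigma_2=-\Phi,\qquad
\Phi=\tau_3+\xi_1^3+\xi_2^3+\eta_1^3+\eta_2^3 .
\]
As $\frac14<b<\frac12$, the integral
$\int\jb\sigma^{-2b}\jb{\sigma+\Phi}^{-2b}d\sigma$ is bounded uniformly in
$\Phi$. By scaling, it is also at most
$\int|\sigma|^{-2b}|\sigma+\Phi|^{-2b}d\sigma=C|\Phi|^{1-4b}$. So integration in
$\tau_1$ contributes $O(\jb\Phi^{4\theta-1})$.

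Next, for fixed $\eta_1$, we have
\begin{equation}\label{xi}
\int\mathbf 1_\Omega\,\jb\Phi^{4\theta-1}d\xi_1\lesssim K^{-2+12\theta}.
\end{equation}
If $|\zeta_3|\le1$, this holds because $|\xi_1|\lesssim1$ on $\Omega$.
Otherwise $S\sim K$ on $\Omega$, and there
\[
|\partial_{\xi_1}\Phi|=3|\xi_1^2-\xi_2^2|\gtrsim K^2,\qquad
|\Phi-\tau_3|\lesssim K^3 .
\]
Moreover $\Phi$ is a quadratic polynomial in $\xi_1$, so it takes each value at
most twice. The integral of $\jb\Phi^{4\theta-1}d\Phi$ over any interval of
length $O(K^3)$ is $O(K^{12\theta})$. Changing variables from $\xi_1$ to $\Phi$
therefore proves \eqref{xi}.

Finally, $|\eta_1|,|\eta_2|\lesssim K$ on $\Omega$ and $2\rho<1$, so integration
in $\eta_1$ contributes $O(K^{1-2\rho})$. Altogether, by \eqref{par},
\[
J\lesssim K^{4\rho+6\theta}K^{-2+12\theta}K^{1-2\rho}
=K^{2\rho-1+18\theta}=1. \qedhere
\]
\end{proof}

\begin{rem}\label{local}
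For $\chi\in C_c^\infty(\R)$, the identity
$\chi(t)D(u_1u_2)=D((\chi u_1)u_2)$ passes from Schwartz functions to $X^{s,b}$
by \eqref{cut} and Proposition~\ref{bil}. Hence, for $u_1,u_2\in X^{s,b}(I)$,
the distribution $D(u_1u_2)$ in the interior of $I$ does not depend on the
extensions chosen.
\end{rem}

\section{Proof of the well-posedness}
Given $s>-\frac12$, take $\rho=\max\{0,-s\}$ in \eqref{par}. Let $r\ge-\rho$,
and let $I=[t_0,t_0+T]$ with $T\le1$. For $u_1,u_2\in Y^r(I)$, let $B(u_1,u_2)$
be the solution of $(\partial_t+A)w=D(u_1u_2)$ on $I$ with $w(t_0)=0$. By
Propositions~\ref{lin} and~\ref{bil} and translation in time,
\begin{equation}\label{key}
\begin{split}
\|W(t-t_0)\phi\|_{Y^r(I)}&\le C\|\phi\|_{\HH^r},\\
\|B(u_1,u_2)\|_{Y^r(I)}\le\|B(u_1,u_2)\|_{Y^{r+\theta}(I)}
&\le CT^\theta\|u_1\|_{Y^r(I)}\|u_2\|_{Y^r(I)} .
\end{split}
\end{equation}
By the uniqueness part of Proposition~\ref{lin}, a function $v\in Y^r(I)$
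satisfies $(\partial_t+A)v=D(v^2)$ in the sense of distributions if and only if
it satisfies Duhamel's formula
\begin{equation}\label{duh}
v=W(t-t_0)v(t_0)+B(v,v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{LWP}]
We prove existence, Lipschitz dependence and uniqueness in $Y^r$ for either
weight and every $r\ge-\rho$, since the next proof needs this generality.

Let $\|v_0\|_{\HH^r}\le R$, and choose $T\le1$ with $8C^2RT^\theta\le1$. By
\eqref{key} and the identity $B(v,v)-B(v',v')=B(v+v',v-v')$, the map
$v\mapsto W(t)v_0+B(v,v)$ sends the closed ball of radius $2CR$ in $Y^r([0,T])$
into itself, with Lipschitz constant at most $\frac12$. Its fixed point solves
\eqref{sym}. Two such fixed points satisfy
\begin{equation}\label{lip}
\|v-v'\|_{Y^r([0,T])}\le2C\|v_0-v_0'\|_{\HH^r}.
\end{equation}

Now let $v,v'\in Y^r(I)$ be any two solutions on a compact interval $I$, and
suppose that they agree at the left endpoint of a subinterval $I'$ of length
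$\delta\le1$. Then
\[
\|v-v'\|_{Y^r(I')}\le C\delta^\theta\|v+v'\|_{Y^r(I)}\|v-v'\|_{Y^r(I')} .
\]
Thus $v=v'$ on $I'$ once $\delta$ is below a threshold that does not depend on
the position of $I'$. Finitely many steps give uniqueness on $I$.

Finally, take $p=\jb\zeta$ and $r=s$. Estimate \eqref{linB} with $F=D(v^2)$
shows that $v\in X^{s,\frac12,1}_T$. Applied to $v-v'$, with
$F=D((v+v')(v-v'))$, it upgrades \eqref{lip} to a Lipschitz bound in that space.
Uniqueness in $X^{s,\frac12,1}_T$ follows from Remark~\ref{emb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GWP}]
\noindent\underline{Step 1: regularity.}
Let $v\in Y^r([t_0,t_1])$ be a solution, with $t_1-t_0\le1$. By \eqref{key}, the
term $B(v,v)$ in \eqref{duh} lies in $Y^{r+\theta}([t_0,t_1])$. So $v$ gains
$\theta$ derivatives on any interval on which the free term does. Since $\theta$
does not depend on $r$, induction gives the following two facts.
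\begin{itemize}
\item[(a)] If $p=\jb\zeta$ and $v(t_0)\in H^\infty$, then
$v\in C([t_0,t_1];H^\infty)$.
\item[(b)] If $p=\jb\ell$, then $v\in Y^q([t',t_1])$ for every $q$ and every
$t'\in(t_0,t_1)$.
\end{itemize}
For (b) we use that $W(t)$ maps $\widetilde H^r$ into $\widetilde H^\infty$ when
$t>0$, and at each step we restart \eqref{duh} at a slightly later time.

\medskip\noindent\underline{Step 2: the $L^2$ bound.}
The spaces $\HH^0=L^2$ and $Y^0$ are the same for both weights. For data in
$H^\infty$, the local solution in $Y^0$ is smooth by (a), and integration by
parts gives
\[
\frac{d}{dt}\|v(t)\|_{L^2}^2=-2\|Dv(t)\|_{L^2}^2\le0 .
\]
Approximate general $L^2$ data by frequency truncation and use \eqref{lip}. It
follows that every local solution constructed above with $r=0$ satisfies
$\|v(t)\|_{L^2}\le\|v(t_0)\|_{L^2}$.

\medskip\noindent\underline{Step 3: continuation.}
Take $p=\jb\ell$, and let $v\in Y^s([0,T])$ be the local solution with data
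$v_0$. By (b), $v\in Y^0([T/2,T])$. Let $T_0$ be the existence time for $L^2$
data of norm at most $\|v(T/2)\|_{L^2}$. By Step 2, we can solve successively on
the intervals $[t_n,t_n+T_0]$, where $t_n=(T+nT_0)/2$ and $n\ge0$. By uniqueness
in $Y^0$, these solutions agree with each other and with $v$ on the overlaps.
They define a global solution.

Each $t>0$ is interior to one of the intervals used, so (b) gives
$v\in C((0,\infty);\widetilde H^\infty)$. A partition of unity in time and
\eqref{cut} also give $v\in Y^s([0,T^*])$ for every $T^*>0$. Since $v$ is
bounded in $\widetilde H^s$ on $[0,T^*]$, finitely many applications of
\eqref{lip} show that the solution on $[0,T^*]$ is a Lipschitz function of the
data near $v_0$.

Lastly, $\jb\zeta^{\min\{s,0\}}\lesssim\jb\ell^s$. Hence $v$ lies in the
uniqueness class of Theorem~\ref{LWP} with index $\min\{s,0\}$, and it extends
the solution given there.
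\end{proof}

\end{document}
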